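\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gf}{\mathcal{G}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\var}{\mathrm{var}}

\title{A short proof of the ergodicity and mixing bounds\\
for the Fisher--Snedecor diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulik and Leonenko proved that the Fisher--Snedecor diffusion admits an
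exponential $\phi$-coupling, that its finite-dimensional distributions
converge exponentially fast in a weighted total variation norm, and that it
is exponentially $\beta$-mixing. We obtain their theorem by applying It\^o's
formula to one explicit function of two independent copies of the process.
No minorization condition and no Harris-type theorem is needed. The
computation gives every exponential rate below an explicit threshold, which
is shown to be sharp. A short supplement extends the theorem to all the
negative powers that are integrable under the invariant distribution.
\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{Fisher--Snedecor diffusion}, the
solution in $(0,\infty)$ of
\begin{equation}\label{sde}
\dd X_t=-\theta(X_t-\kappa)\,\dd t
+\sqrt{2\theta X_t\Bigl(\frac{X_t}{\beta/2-1}+\frac{\kappa}{\alpha/2}\Bigr)}
\,\dd W_t,\qquad t\ge0 .
\end{equation}
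It is one of the three heavy-tailed Kolmogorov--Pearson diffusions; see
\cite{ALS} for its spectral and statistical theory. Its behavior under an
arbitrary initial distribution is described by the main theorem of Kulik and
Leonenko \cite[Theorem~3.1]{KL}, on which their limit theorems and
estimation results rest. That theorem provides an exponential
$\phi$-coupling, a convergence rate for the finite-dimensional
distributions, and a bound for the $\beta$-mixing coefficient.

The proof in \cite{KL} has three ingredients. The first is a Lyapunov-type
condition. The second is a local minorization condition, derived from the
theory of parabolic equations, the Feller property and the Stroock--Varadhan
support theorem. The third is a general theorem of Kulik
\cite[Theorem~2.1]{K}, which builds a coupling from the first two. As far as
norm bounds are concerned, the third ingredient can be replaced by one of
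the short proofs of Harris' theorem \cite{HM,CM}, but a local condition of
the second kind still has to be verified.

We keep only an elementary form of the first ingredient. Run two independent
copies $X,Y$ of the diffusion up to their meeting time $\tau$, and put
\begin{equation}\label{UV}
V(x)=x^{-\gamma}+(1+x)^{\delta},\qquad
U(x,y)=V(x)+V(y)+K|x-y|^{\eta},
\end{equation}
with $0<\eta<1$. The drift of $|X-Y|^\eta$ is negative and bounded away from
zero, wherever the two copies are. For large $K$ it absorbs the additive
constant in the Lyapunov inequality for $V$. Hence
$EU(X_t,Y_t)\one_{\tau>t}$ decays exponentially, and the three assertions
follow. The complete proof is in Sections~\ref{s51} and~\ref{s52}.

The devices involved have a history. Coupling one-dimensional diffusions at
their first meeting is classical \cite{L}, and so is testing a coupling
operator on a concave function of the distance \cite{CL}. The closest
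precedent for \eqref{UV} is the additive distance of Eberle, Guillin and
Zimmer \cite{EGZ}, partly motivated by \cite{HM}. They add two Lyapunov
functions to a concave function of $|x-y|$ in order to avoid small sets.
Their setting is additive noise with reflection coupling, and their concave
function is fitted to the drift and to level sets of the Lyapunov function.
For noise that degenerates at the origin, Li and Wang \cite{LW} use a lower
bound for $\sigma^2(x)+\sigma^2(y)$ in terms of $|x-y|$, as we do. Their
results apply to \eqref{sde} in the Wasserstein and unweighted total
variation distances. Fractional powers of the distance are used by Bao and
Wang \cite{BW} for affine processes, and a weighted total variation bound
for branching processes is obtained by coupling in \cite{LLWZ}. Our
contribution is the observation that for \eqref{sde} the independent
coupling and the pure power in \eqref{UV} work on the whole state space at
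once. No concave function has to be constructed and no level sets have to be
considered.

The argument also loses nothing in the exponent: it gives the exact
threshold for the rate of convergence. Finally, we show that the restriction
$\gamma<\alpha/2-1$ of \cite[Theorem~3.1]{KL} can be relaxed to
$\gamma<\alpha/2$, a range which is reached in \cite{KL} only after
averaging in time. This step uses stochastic monotonicity, a standard tool
for convergence rates \cite{LMT}. The proof of the main theorem depends on
neither of these two supplements.

\section{Preliminaries}

As in \cite{KL}, we assume that $\theta,\kappa>0$ and $\alpha,\beta>2$. Put
$\XX=(0,\infty)$, $p=2/(\beta-2)$ and $q=2\kappa/\alpha$. The squared
diffusion coefficient in \eqref{sde} is $\sigma^2(x)=2\theta(px^2+qx)$, and
the associated differential operator is
\[
\Af f(x)=\theta(\kappa-x)f'(x)+\theta(px^2+qx)f''(x).
\]
The coefficients of \eqref{sde} are smooth in $\XX$, and the scale density
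$x^{-\alpha/2}(px+q)^{(\alpha+\beta)/2-1}$ is integrable at neither
endpoint. So \eqref{sde} has a pathwise unique solution, which stays in
$\XX$ for all time. The normalized speed measure
\begin{equation}\label{pi}
\pi(\dd x)=\mathrm{const}\cdot x^{\alpha/2-1}(px+q)^{-(\alpha+\beta)/2}\,\dd x
\end{equation}
is invariant. For these textbook facts see \cite[Chapters 21 and 23]{Kal}.
No convergence to $\pi$ is taken for granted; see also Remark~\ref{r51}.

Let $\Pf$ be the set of probability measures on $\XX$, and write
$\mu(f)=\int f\,\dd\mu$. The symbols $P_\mu,E_\mu$ refer to the process with
$X_0\sim\mu$, and $\mu_{t_1,\dots,t_m}$ is the law of
$(X_{t_1},\dots,X_{t_m})$ under $P_\mu$. The transition function is
$P_t(x,\cdot)$ and $T_tf(x)=E_xf(X_t)$. Suppose that $F\in C^2(\XX)$ and
$g\in C(\XX)$ are nonnegative and that $(\Af+c)F+g\le b$, where
$c\in\mathbb R$ and $b\ge0$. Then It\^o's formula, stopped at the exit from
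$(1/n,n)$, and Fatou's lemma give
\begin{equation}\label{dynkin}
\ee^{ct}T_tF+\int_0^t\ee^{cs}T_sg\,\dd s\le F+b\int_0^t\ee^{cs}\,\dd s .
\end{equation}

For $\gamma,\delta\ge0$, a \emph{weight of type $(\gamma,\delta)$} is a
continuous function $\phi:\XX\to[1,\infty)$ whose ratio to
$V(x)=x^{-\gamma}+(1+x)^\delta$ is bounded away from $0$ and $\infty$. This
class contains the weights of \cite{KL}, which are equal to $x^{-\gamma}$
near $0$ and to $x^\delta$ near $\infty$. By \eqref{pi}, $\pi(\phi)<\infty$
exactly when $\gamma<\alpha/2$ and $\delta<\beta/2$. For a signed measure
$\varkappa$ on $\XX^m$ we put
\[
\|\varkappa\|_{\phi,\var}
=\int_{\XX^m}\sum_{j=1}^m\phi(x_j)\,|\varkappa|(\dd x).
\]
With $\Ff_s=\sigma(X_v,v\le s)$ and $\Ff_{\ge s}=\sigma(X_v,v\ge s)$, the
$\beta$-mixing coefficient is
\[
\beta^\mu(t)=\sup_{s\ge0}E_\mu\sup_{B\in\Ff_{\ge t+s}}
\bigl|P_\mu(B\mid\Ff_s)-P_\mu(B)\bigr| .
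\]

The rates will be expressed through
\[
\lambda(z)=\theta z\bigl(1+p(1-z)\bigr)=\frac{\theta z(\beta-2z)}{\beta-2},
\qquad
c_*(\delta)=\min\{\lambda(\delta),\lambda(\delta\wedge1)\}.
\]
Note that $\lambda(1)=\theta$, and that $c_*(\delta)>0$ for
$0<\delta<\beta/2$.

\section{Main results}

This section contains the statements. They are proved in Section~\ref{s5}.

\subsection{A Lyapunov-type condition for two independent copies}

Two independent solutions of \eqref{sde} are governed by the operator
$\Lf=\Af_x+\Af_y$, where the subscript shows the variable on which $\Af$
acts.

\begin{prop}\label{p31}
Let
\begin{equation}\label{range}
0\le\gamma<\frac\alpha2-1,\qquad 0<\delta<\frac\beta2,\qquad
0<c<c_*(\delta),
\end{equation}
and let $V,U$ be given by \eqref{UV}.

1. There is $b>0$ such that $(\Af+c)V\le b$. Consequently
$T_tV\le(1+b/c)V$ for all $t\ge0$.

2. There are $\eta\in(0,\delta\wedge1)$ and $K>0$ such that
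\begin{equation}\label{key}
(\Lf+c)U(x,y)\le0,\qquad x\ne y .
\end{equation}
\end{prop}

\subsection{Coupling, ergodicity, and $\beta$-mixing}

A \emph{$(\mu,\nu)$-coupling} is a process $(Z^1,Z^2)$ whose components have
the laws $P_\mu$ and $P_\nu$. The next notion comes from \cite{K}; we use
the version given in \cite{KL}.

\begin{dfn}
The diffusion \emph{admits an exponential $\phi$-coupling} with constants
$C,c>0$ if every $\mu\in\Pf$ has a $(\mu,\pi)$-coupling such that
\[
E\bigl[\phi(Z^1_t)+\phi(Z^2_t)\bigr]\one_{Z^1_t\ne Z^2_t}
\le C\ee^{-ct}\mu(\phi),\qquad t\ge0 .
\]
\end{dfn}

The following is \cite[Theorem~3.1]{KL}, with the rate made explicit.

\begin{theo}\label{t31}
Assume \eqref{range}, and let $\phi$ be a weight of type $(\gamma,\delta)$.
There are constants $C,C'$ with the following properties.

1. The diffusion admits an exponential $\phi$-coupling with constants $C,c$.

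2. For all $\mu\in\Pf$, $t\ge0$, $m\ge1$ and $0\le t_1<\dots<t_m$,
\[
\|\mu_{t+t_1,\dots,t+t_m}-\pi_{t_1,\dots,t_m}\|_{\phi,\var}
\le mC\ee^{-ct}\mu(\phi).
\]

3. For all $\mu\in\Pf$ and $t\ge0$, one has
$\beta^\mu(t)\le C'\ee^{-ct}\mu(\phi)$.
\end{theo}

\begin{rem}
The notation of \cite{KL} admits zero exponents, but the proof given there
uses that $\phi\to\infty$ at both endpoints, that is, $\gamma,\delta>0$.
Theorem~\ref{t31} also covers $\gamma=0$. For $\delta=0$ the theorem is
false, by Theorem~\ref{t33} below.
\end{rem}

\subsection{The range of the weights and of the rates}

\begin{theo}\label{t32}
Let $\phi$ be a weight of type $(\gamma,\delta)$ with $0<\gamma<\alpha/2$
and $0<\delta<\beta/2$.

1. The conclusions of Theorem~\ref{t31} hold for every
$c\in(0,c_*(\delta))$.

2. Let $\psi$ be a weight of type $(\gamma',\delta)$ with
$(\gamma-1)\vee0<\gamma'<\alpha/2-1$. There is a constant $C$ such that, for
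all $\mu\in\Pf$, $m\ge1$ and $0\le t_1<\dots<t_m$,
\[
\int_0^\infty\|\mu_{t+t_1,\dots,t+t_m}-\pi_{t_1,\dots,t_m}\|_{\phi,\var}
\,\dd t\le mC\mu(\psi).
\]
\end{theo}

Statement 2 contains \cite[Theorem~3.2]{KL}, where the norm stands outside
the time integral and $\psi$ has type $(\gamma',\delta')$ with
$\delta'>\delta$.

The bounds $\gamma<\alpha/2$ and $\delta<\beta/2$ cannot be weakened, because
statement 2 of Theorem~\ref{t31} at $t=0$ forces $\pi(\phi)<\infty$. The
other restrictions are sharp too, except that we make no claim about the
endpoint $c=c_*(\delta)$.

\begin{theo}\label{t33}
Let $\phi$ be a weight of type $(\gamma,\delta)$ with $0\le\delta<\beta/2$.
Suppose that, for some $C,c>0$,
\begin{equation}\label{hyp}
\|P_t(x,\cdot)-\pi\|_{\phi,\var}\le C\ee^{-ct}\phi(x),
\qquad x\in\XX,\ t\ge0 .
\end{equation}
Then $\delta>0$ and $c\le c_*(\delta)$.
\end{theo}

\section{Examples}

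\begin{ex}[Stationary mixing]
Apply Theorem~\ref{t31} with $\mu=\pi$ and $\gamma=0$. The choice $\delta=1$
gives $\beta^\pi(t)=O(\ee^{-ct})$ for every $c<\theta$. When $\beta<4$, the
choice $\delta=\beta/4$ is better, and gives every
$c<\theta\beta^2/(8(\beta-2))$.
\end{ex}

\begin{ex}[The moment of order $-1$]
This moment enters the estimators of \cite{KL}. If
$\int(x^{-1}+x)\,\mu(\dd x)<\infty$, then Theorem~\ref{t32} with
$\gamma=\delta=1$ gives
\[
E_\mu X_t^{-1}-E_\pi X_0^{-1}=O(\ee^{-ct}),\qquad c<\theta,
\]
for every $\alpha>2$. The range \eqref{range} would require $\alpha>4$.
\end{ex}

\section{Proofs}\label{s5}

\subsection{Proof of Proposition~\ref{p31}}\label{s51}

\emph{Statement 1.} Differentiation gives
\begin{align}
\Af x^{-\gamma}&=-\lambda(-\gamma)x^{-\gamma}
-\theta q\gamma\Bigl(\frac\alpha2-1-\gamma\Bigr)x^{-\gamma-1},\label{small}\\
\frac{\Af(1+x)^\delta}{(1+x)^\delta}
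&=\theta\delta\Bigl[\frac{\kappa-x}{1+x}
+(\delta-1)\frac{px^2+qx}{(1+x)^2}\Bigr]
\longrightarrow-\lambda(\delta),\qquad x\to\infty.\label{large}
\end{align}
The function $(\Af+c)x^{-\gamma}$ is constant if $\gamma=0$; otherwise it
tends to $-\infty$ at $0$ and to $0$ at $\infty$. The function
$(\Af+c)(1+x)^\delta$ is continuous on $[0,\infty)$, and it is negative for
large $x$ because $c<\lambda(\delta)$. Both are therefore bounded above,
which gives $b$. The bound for $T_tV$ follows from \eqref{dynkin} with
$g=0$, since $V\ge1$.

\medskip\noindent
\emph{Statement 2.} As $c<\lambda(\delta\wedge1)$, we can choose
$\eta\in(0,\delta\wedge1)$ with $\lambda(\eta)>c$. Let $\rho=|x-y|>0$. Since
$x^2+y^2\ge\rho^2$ and $x+y\ge\rho$,
\begin{align*}
(\Lf+c)\rho^\eta
&=(c-\theta\eta)\rho^\eta
-\theta\eta(1-\eta)\bigl[p(x^2+y^2)+q(x+y)\bigr]\rho^{\eta-2}\\
&\le-\bigl(\lambda(\eta)-c\bigr)\rho^\eta-\theta q\eta(1-\eta)\rho^{\eta-1}.
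\end{align*}
One of the numbers $\rho^\eta$, $\rho^{\eta-1}$ is at least $1$. So the last
line is at most $-\varepsilon$, where
$\varepsilon=\min\{\lambda(\eta)-c,\ \theta q\eta(1-\eta)\}>0$. Thus
$(\Lf+c)U\le2b-K\varepsilon$, and we take $K=2b/\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{t31}}\label{s52}

\emph{Statement 1.} Let $X,Y$ be independent solutions of \eqref{sde},
driven by Wiener processes $W,W'$, with $X_0\sim\mu$ and $Y_0\sim\nu$. Let
$(\Gf_t)$ be the filtration generated by $X_0,Y_0,W,W'$. Define
\[
\tau=\inf\{t\ge0:X_t=Y_t\},\qquad Z^1_t=X_t,\qquad
Z^2_t=Y_t\one_{t<\tau}+X_t\one_{t\ge\tau}.
\]
The process $Z^2$ solves \eqref{sde} with the noise
$W'_{t\wedge\tau}+W_t-W_{t\wedge\tau}$, which is a $(\Gf_t)$-Wiener process
by L\'evy's theorem. By uniqueness, $(Z^1,Z^2)$ is a $(\mu,\nu)$-coupling,
and each component is $(\Gf_t)$-Markov with semigroup $T_t$.

Fix initial values $x\ne y$, and let $S_n$ be the exit time of $(X,Y)$ from
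$\{(u,v)\in(1/n,n)^2:|u-v|>1/n\}$. On this set $U$ is smooth with bounded
derivatives, so It\^o's formula and \eqref{key} give
\[
\ee^{ct}E\,U(X_t,Y_t)\one_{S_n>t}
\le E\,\ee^{c(t\wedge S_n)}U(X_{t\wedge S_n},Y_{t\wedge S_n})\le U(x,y).
\]
The events $\{S_n>t\}$ increase to $\{\tau>t\}$. Moreover,
$|x-y|^\eta\le(1+x\vee y)^\delta$, so $U(x,y)$ lies between $V(x)+V(y)$ and
$(1+K)(V(x)+V(y))$. Let $n\to\infty$ and integrate over the initial values,
noting that $\tau=0$ when $x=y$. We get
\begin{equation}\label{onetime}
E\bigl[V(Z^1_t)+V(Z^2_t)\bigr]\one_{\tau>t}
\le(1+K)\ee^{-ct}\bigl(\mu(V)+\nu(V)\bigr).
\end{equation}

Now take $\nu=\pi$ and put
\[
D_\phi(s,t)=E\bigl[\phi(Z^1_s)+\phi(Z^2_s)\bigr]\one_{\tau>t},
\qquad s\ge t\ge0 .
\]
Since $\phi$ is comparable with $V$, Proposition~\ref{p31} provides a
constant $M$ with
\begin{equation}\label{moment}
T_t\phi\le M\phi,\qquad t\ge0 .
\end{equation}
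Conditioning on $\Gf_t$ shows that $D_\phi(s,t)\le MD_\phi(t,t)$. As
$\pi(V)<\infty$ and $\mu(\phi)\ge1$, it follows from \eqref{onetime} that
\begin{equation}\label{twotime}
D_\phi(s,t)\le C\ee^{-ct}\mu(\phi),\qquad s\ge t\ge0,
\end{equation}
with $C$ independent of $\mu,s,t$. Statement 1 is the case $s=t$.

\medskip\noindent
\emph{Statement 2.} The vectors $\xi^i=(Z^i_{t+t_1},\dots,Z^i_{t+t_m})$,
$i=1,2$, have the two laws being compared, and they agree on
$\{\tau\le t\}$. The variation of the difference of these laws is therefore
dominated by the measure $\sum_{i=1}^2P(\xi^i\in\cdot\,,\ \tau>t)$. Hence
\begin{equation}\label{fdd}
\|\mu_{t+t_1,\dots,t+t_m}-\pi_{t_1,\dots,t_m}\|_{\phi,\var}
\le\sum_{j=1}^mD_\phi(t+t_j,t),
\end{equation}
and \eqref{twotime} applies to each term.

\medskip\noindent
\emph{Statement 3.} Let $B\in\Ff_{\ge t+s}$. By the Markov property,
$P_\mu(B\mid\Ff_{t+s})=g(X_{t+s})$ for a Borel function $g$ with values in
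$[0,1]$. Statement 2 with $m=1$ gives
\begin{align*}
\bigl|P_\mu(B\mid\Ff_s)-P_\mu(B)\bigr|
&\le|T_tg(X_s)-\pi(g)|+|\mu_{t+s}(g)-\pi(g)|\\
&\le C\ee^{-ct}\bigl(\phi(X_s)+\mu(\phi)\bigr).
\end{align*}
This bound does not depend on $B$. Taking expectations and using
\eqref{moment}, we obtain the claim with $C'=C(M+1)$. \qed

\begin{rem}\label{r51}
The only property of $\pi$ used above, apart from invariance, is
$\pi(V)<\infty$. The existence of such a measure also follows from the
proof. Apply \eqref{onetime} with $\mu=P_0(1,\cdot)$ and $\nu=P_s(1,\cdot)$,
and note that $\nu(V)$ is bounded in $s$. This shows that $P_t(1,\cdot)$ is
Cauchy in the complete norm $\|\cdot\|_{V,\var}$ as $t\to\infty$. Its limit
is an invariant probability measure that integrates $V$.
\end{rem}

\subsection{Proof of Theorem~\ref{t32}}

Fix $c\in(0,c_*(\delta))$ and a weight $\psi$ as in statement 2, and put
$f(x)=x^{-\gamma}$. Below, $C$ may change from line to line, but it depends
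neither on time variables nor on the initial condition.

We first check that \eqref{moment} still holds. The coupling of
Section~\ref{s52} preserves the order of the initial values, so $T_t$ maps
nonnegative nonincreasing functions to nonincreasing ones. Fix $x\le1$ and
let $g=f\one_{(0,x]}$. Then $f\le f(x)+g$, and
$\pi((0,x])\,T_tg(x)\le\pi(T_tg)=\pi(g)$. By \eqref{pi} and
$\gamma<\alpha/2$,
\[
T_tf(x)\le x^{-\gamma}+\frac{\pi(g)}{\pi((0,x])}\le Cx^{-\gamma},
\qquad x\le1 .
\]
For $x>1$ we have $T_tf(x)\le T_tf(1)\le C$. In addition,
$T_t(1+x)^\delta\le C(1+x)^\delta$ by Proposition~\ref{p31} with $\gamma=0$.
Together these bounds give \eqref{moment}.

Next, \eqref{small} with $\gamma'$ in place of $\gamma$ shows that
$\Af x^{-\gamma'}+f$ is bounded above, because $\gamma<\gamma'+1$. So
\eqref{dynkin} with $c=0$ gives
$\int_0^1T_vf(x)\,\dd v\le x^{-\gamma'}+C$. Adding the bound for
$(1+x)^\delta$ and then using \eqref{moment}, we obtain
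\begin{equation}\label{smooth}
\int_0^1T_v\phi\,\dd v\le C\psi,\qquad
T_u\phi=\int_0^1T_vT_{u-v}\phi\,\dd v\le C\psi\quad(u\ge1).
\end{equation}

Let $s\ge t\ge1$. Condition on $\Gf_{t-1}$, use \eqref{smooth}, and apply
\eqref{twotime} to $\psi$, whose exponents satisfy \eqref{range}:
\begin{equation}\label{late}
D_\phi(s,t)\le D_\phi(s,t-1)\le CD_\psi(t-1,t-1)\le C\ee^{-ct}\mu(\psi).
\end{equation}
For $t\le1$ and $s\ge t$, the bounds \eqref{moment} and $\phi\ge1$ give
\begin{equation}\label{early}
D_\phi(s,t)\le\mu(T_s\phi)+\pi(\phi)\le C\mu(T_t\phi).
\end{equation}

\medskip\noindent
\emph{Statement 1.} Here we are free to choose $\gamma'\le\gamma$, so that
$\psi\le C\phi$. Then \eqref{late}, \eqref{early} and \eqref{moment} give
\eqref{twotime} for $\phi$. The three conclusions of Theorem~\ref{t31} were
derived from \eqref{moment} and \eqref{twotime} alone.

\medskip\noindent
\emph{Statement 2.} Integrate \eqref{fdd} in $t$. On $[1,\infty)$ use
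\eqref{late}. On $[0,1]$ use \eqref{early} and the first inequality in
\eqref{smooth}. \qed

\subsection{Proof of Theorem~\ref{t33}}

Suppose that $\delta=0$, and let $g(x)=(1+x)^{-1}$. The identity in
\eqref{large} holds for any real exponent, so $\Af g\le kg$ for some $k$. By
\eqref{dynkin}, $T_tg(x)\le\ee^{kt}g(x)\to0$ as $x\to\infty$. Since $\phi$
is bounded near $\infty$, letting $x\to\infty$ in \eqref{hyp} gives
$\pi(g)\le C_1\ee^{-ct}$ for all $t$. This contradicts $\pi(g)>0$. Hence
$\delta>0$.

Let $h(x)=(1+x)^\delta$ and $\ell>\lambda(\delta)$. By \eqref{large},
$(\Af+\ell)h\ge-b_1$ for some $b_1>0$. If $S_n$ is the exit time of $X$ from
$(1/n,n)$, It\^o's formula gives
\[
\ee^{\ell t}E_xh(X_{t\wedge S_n})\ge h(x)-b_1t\,\ee^{\ell t}.
\]
Choose $r>1$ with $r\delta<\beta/2$. By \eqref{large}, $\Af(h^r)$ is bounded
above, so $\sup_nE_xh^r(X_{t\wedge S_n})<\infty$. Uniform integrability lets
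us pass to the limit in $n$. Combining the result with \eqref{hyp}, we get
\[
\ee^{-\ell t}h(x)-b_1t\le T_th(x)\le\pi(h)+C_2\ee^{-ct}h(x),\qquad x\ge1 .
\]
Divide by $h(x)$ and let $x\to\infty$. Then $\ee^{-\ell t}\le C_2\ee^{-ct}$
for all $t$, so $c\le\ell$. Therefore $c\le\lambda(\delta)$.

Finally, let $\delta\ge1$. The coefficients of \eqref{sde} grow at most
linearly, so its stochastic integral is a martingale and
$E_xX_t=\kappa+(x-\kappa)\ee^{-\theta t}$. By \eqref{hyp},
$\ee^{-\theta t}=E_2X_t-E_1X_t\le C_3\ee^{-ct}$. Hence
$c\le\theta=\lambda(1)$. \qed

\end{document}
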